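\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[sort]{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

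\title{Tutte Polynomials of Matroid Limits: From Quotients to Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
The limit theory of matroids is built on quotient-convergence, which records the ranks of the unions of classes in all partitions of the ground set into boundedly many parts. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth introduced this notion~\cite{quotient} and proved it for the cycle matroids of local-global convergent graph sequences~\cite{cycle}. By definition, it tells which configurations occur in a matroid, but not how many of them there are.

We show that it nevertheless controls counting. Along every quotient-convergent sequence of matroids, the normalized logarithm of the Tutte polynomial converges in the whole ferromagnetic region. No underlying graph, representation or sparsity is assumed. The proof gives a variational formula for the Tutte polynomial in terms of a bounded number of independent sets, and the analogous statement for submodular setfunctions is false. Finally, we prove convergence of the normalized logarithm of the number of bases for Rayleigh matroids, which include all graphic and all regular matroids.
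\end{abstract}

\section{Introduction}

The Tutte polynomial is the central enumerative invariant of a matroid. It specializes to the number of bases, to the partition functions of the Potts and random cluster models, and to the weight enumerator of a linear code. For a matroid $M=(E,r)$ and $x,y>1$, it is given by
\begin{equation}\label{eq:tutte}
T_M(x,y)=(x-1)^{r(E)}Z_M\big((x-1)(y-1),\,y-1\big),\qquad\text{where}\quad Z_M(q,v)=\sum_{F\subseteq E}q^{-r(F)}v^{|F|}.
\end{equation}
The range $q\ge1$ is called \emph{ferromagnetic}.

Whether a notion of convergence forces partition functions to converge is a basic test in every limit theory. For dense graphs, Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi~\cite{dense} proved that convergence of quotients implies convergence of free energies. For sparse graphs the situation is less clear. Borgs, Chayes, Kahn and Lov\'asz~\cite{bckl} derived convergence of free energies from local convergence at high temperature, and Borgs, Chayes and Gamarnik~\cite{bcg} compared several stronger notions of convergence with that of free energies. As for the Tutte polynomial, Lyons~\cite{lyons} showed that the normalized logarithm of the number of spanning trees is continuous under local convergence. Further evaluations were treated on locally tree-like graphs by Dembo, Montanari and Sun~\cite{dms}, Bencs and Csikv\'ari~\cite{bc}, and Bencs, Borb\'enyi and Csikv\'ari~\cite{bbc}, among others. All these results rely on an underlying graph.

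A limit theory for matroids themselves has been developed only recently. Lov\'asz~\cite{matroidgraphing} defined the cycle matroid of a graphing. B\'erczi, Borb\'enyi, Lov\'asz and T\'oth~\cite{quotient} introduced quotient-convergence of setfunctions, and showed in~\cite{cycle} that local-global convergence of bounded-degree graphs implies quotient-convergence of their cycle matroids. Measurable matroids were then axiomatized by B\'erczi, Imolay and Schweitzer~\cite{measurable}, and Whitney's theorem was extended to graphings by Borb\'enyi, Terlov and T\'oth~\cite{whitney}.

Does quotient-convergence carry any enumerative information? There is good reason to doubt it. Quotients only certify that certain partitions exist, whereas the sum in~\eqref{eq:tutte} is typically governed by the number of exponentially many sets. To the best of our knowledge, no counting result has been derived from quotient-convergence. In this paper, we prove such results for general matroids and identify the property of matroids that makes them possible.

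\paragraph{Limit theory.}
For a setfunction $\varphi$ on $E$ and a map $\kappa\colon E\to[k]$, the setfunction $S\mapsto\varphi(\kappa^{-1}(S))$ on $[k]$ is a \emph{$k$-quotient} of $\varphi$. The set of all $k$-quotients is denoted by $Q_k(\varphi)$. A sequence $(\varphi_1,\varphi_2,\dots)$ is \emph{quotient-convergent} if the sets $Q_k(\varphi_n)$ form a Cauchy sequence in the Hausdorff distance for every $k$. We call a sequence of matroids $M_n=(E_n,r_n)$ quotient-convergent if $|E_n|\to\infty$ and the normalized rank functions $\rho_{M_n}=r_n/|E_n|$ are quotient-convergent. Every sequence of matroids of growing size has such a subsequence. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M_1,M_2,\dots)$ be a quotient-convergent sequence of matroids, and let $x,y>1$ satisfy $(x-1)(y-1)\ge1$. Then
\[
\lim_{n\to\infty}\frac{1}{|E_n|}\log T_{M_n}(x,y)
\]
exists, and it depends only on $x$, $y$ and the limits of the sets $Q_k(\rho_{M_n})$.
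\end{thm}

Thus every limit of finite matroids, in particular every cycle matroid of a graphing that arises in this way, has a well-defined Tutte function on the ferromagnetic region. The theorem covers all temperatures, including points of first-order phase transition. For linear matroids it has the following consequence.

\begin{cor}\label{cor:codes}
Let $C_n\subseteq\mathbb{F}_q^{E_n}$ be linear codes such that the column matroids of their generator matrices are quotient-convergent. Then $|E_n|^{-1}\log\sum_{w\in C_n}z^{\mathrm{wt}(w)}$ converges for every $0<z<1$.
\end{cor}

Theorem~\ref{thm:main} is a statement about matroids, and submodularity alone does not imply it. In Example~\ref{ex:poly}, we give a quotient-convergent sequence of increasing submodular setfunctions with increments at most $1$ for which the conclusion fails for every $q\neq1$.

\paragraph{Independent sets.}
What distinguishes matroids is that their rank functions are determined by independent sets, and that independence can be read off from a quotient. We show that a bounded number of independent sets suffices to evaluate $Z_M$.

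Let $H$ be the binary entropy function. For an integer $m\ge2$, set
\begin{equation}\label{eq:g}
g(u)=m\Big(H\big(\tfrac um\big)-H\big(\tfrac{u-1}{m}\big)\Big),\qquad u\in[m].
\end{equation}
An \emph{$(N,m,\ell)$-certificate} $\mathcal C$ of $M$ consists of a coloring $c\colon E\to[N]$ and of independent sets $I_1(\omega),\dots,I_\ell(\omega)$ for each $\omega\in[m]^N$. Choose $\omega\in[m]^N$ and $t\in[\ell]$ uniformly and independently. The \emph{value} of the certificate is
\begin{equation}\label{eq:val}
\val(\mathcal C)=\sum_{e\in E}\E\Big(\log v+g(\omega_{c(e)})-\log q\cdot\P\big(e\in I_t(\omega)\ \big|\ \omega_1,\dots,\omega_{c(e)}\big)\Big)^+ .
\end{equation}

\begin{thm}\label{thm:certificate}
For all $q\ge1$, $v>0$ and $\eps>0$, there are integers $N,m,\ell$ such that every matroid $M=(E,r)$ satisfies
\[
\Big|\log Z_M(q,v)-\min_{\mathcal C}\val(\mathcal C)\Big|\le\eps|E|,
\]
where the minimum is taken over the $(N,m,\ell)$-certificates of $M$.
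\end{thm}

The point is that $N$, $m$ and $\ell$ do not depend on $M$. The proof compares $\log Z_M$ with the optimum of a game in which all elements of one color receive the same random reward. By submodularity, this sharing can only help the player, whatever the coloring is. The main step, Theorem~\ref{thm:random}, shows that it hardly helps at all if the coloring is random.

Several ingredients come from earlier work. If the independent sets do not depend on $\omega$, then~\eqref{eq:val} is a discretized form of the upper bound of Djolonga and Krause~\cite{dk}. Expressing a partition function through sequential maximization with random rewards goes back to Hazan and Jaakkola~\cite{hj}, and revealing the elements in a random order is a standard device for computing entropy~\cite{bckl,meszaros}. The inequality for arbitrary colorings is close in spirit to the inequality of Ruozzi~\cite{ruozzi} for graph covers. The passage from the game to certificates is the duality of stochastic dynamic programming~\cite{bss}. On the algorithmic side, Liu and Yin~\cite{liuyin} recently approximated general log-supermodular sums in subexponential time.

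\paragraph{Bases.}
The number $b(M)=T_M(1,1)$ of bases lies outside the ferromagnetic region. Following Choe and Wagner~\cite{rayleigh}, a matroid is \emph{Rayleigh} if, for all positive weights $(\lambda_e)_{e\in E}$, any two distinct elements are nonpositively correlated in a random basis $B$ chosen with probability proportional to $\prod_{e\in B}\lambda_e$. Regular matroids, and hence the cycle and cocycle matroids of all graphs, are Rayleigh~\cite{rayleigh}.

\begin{thm}\label{thm:bases}
Let $(M_1,M_2,\dots)$ be a quotient-convergent sequence of Rayleigh matroids. Then $|E_n|^{-1}\log b(M_n)$ converges.
\end{thm}

\paragraph{Beyond the ferromagnetic region.}
For general matroids, our methods do not reach $q<1$. Remark~\ref{rem:obstacle} explains where the argument stops, and we leave the following question open.

\begin{qu}
Does Theorem~\ref{thm:main} hold for all $x,y\ge1$? In particular, can the Rayleigh assumption be dropped from Theorem~\ref{thm:bases}?
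\end{qu}

\section{Preliminaries}\label{sec:prelim}

\subsection{Submodular setfunctions and matroids}

All ground sets are finite, and logarithms are natural. For $f\colon2^E\to\R$, we write $\partial_ef(X)=f(X+e)-f(X-e)$, and we call $f$ \emph{$L$-Lipschitz} if $|\partial_ef(X)|\le L$ for all $e$ and $X$. The function $f$ is \emph{supermodular} if $-f$ is submodular. The \emph{partition function} of $f$ is $Z_f=\sum_{X\subseteq E}e^{f(X)}$. For $q\ge1$, we have $Z_M(q,v)=Z_f$ with the supermodular function
\begin{equation}\label{eq:f}
f(X)=|X|\log v-r(X)\log q,
\end{equation}
which is $L$-Lipschitz for $L=|\log v|+\log q$.

The \emph{Lov\'asz extension} of $f$ is $\widehat f(z)=\int_0^1f(\{e\mid z_e\ge t\})\,dt$ for $z\in[0,1]^E$. If $f$ is $L$-Lipschitz, then $|\widehat f(z)-\widehat f(z')|\le L\|z-z'\|_1$. We use the following classical facts.

\begin{enumerate}[label=(F\arabic*)]\itemsep0em
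\item\label{it:lovasz} Let $X$ be a random set with $\P(e\in X)=z_e$. Then $\E f(X)\le\widehat f(z)$ if $f$ is supermodular, and $\E f(X)\ge\widehat f(z)$ if $f$ is submodular~\cite{convexity}.
\item\label{it:edmonds} Let $P(M)$ be the convex hull of the indicator vectors of the independent sets of $M=(E,r)$. Then $\widehat r(z)=\max\{\langle\alpha,z\rangle\mid\alpha\in P(M)\}$~\cite{edmonds}.
\item\label{it:ad} If $f$ is supermodular and $A\subseteq E$, then $S\mapsto\log\sum_{Y\subseteq E\setminus A}e^{f(S\cup Y)}$ is supermodular on $2^A$. This is a consequence of the four functions theorem~\cite{ad}.
\end{enumerate}

\subsection{Entropy and maximal correlation}

We also write $H(X)$ for the Shannon entropy of a random variable. Every random subset $X$ of $E$ satisfies
\begin{equation}\label{eq:gibbs}
H(X)+\E f(X)\le\log Z_f,
\end{equation}
with equality if $\P(X=S)$ is proportional to $e^{f(S)}$. The binary entropy satisfies $|H(p)-H(p')|\le H(|p-p'|)$ whenever $|p-p'|\le1/2$. As $H$ is concave, the function $g$ in~\eqref{eq:g} is decreasing. Therefore
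\begin{equation}\label{eq:gH}
\frac1m\sum_{u\in A}g(u)\le H\Big(\frac{|A|}{m}\Big)\qquad\text{for all } A\subseteq[m],
\end{equation}
with equality if $A$ is an initial segment. We put $\gamma=\max_u|g(u)|$.

The \emph{maximal correlation} $\varrho(Y,W)$ of two random variables with finite ranges is the smallest $\varrho\ge0$ such that $|\mathrm{Cov}(a(Y),b(W))|\le\varrho\sqrt{\Var a(Y)\Var b(W)}$ for all functions $a$ and $b$. It satisfies $\Var\E[a(Y)\mid W]\le\varrho(Y,W)^2\Var a(Y)$. It is the second singular value of the matrix with entries $\P(Y=y,W=w)/\sqrt{\P(Y=y)\P(W=w)}$, so it is continuous at every joint distribution whose marginals have full support.

\begin{thm}[Witsenhausen~\cite{witsenhausen}]\label{thm:wits}
If the pairs $(Y_1,W_1),\dots,(Y_n,W_n)$ are independent, then the maximal correlation of $(Y_1,\dots,Y_n)$ and $(W_1,\dots,W_n)$ equals $\max_i\varrho(Y_i,W_i)$.
\end{thm}

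\subsection{Quotient-convergence of matroids}

For two matroids, let $d_k(M,M')$ be the Hausdorff distance of $Q_k(\rho_M)$ and $Q_k(\rho_{M'})$ in the maximum norm. Quotients do not record the sizes of the classes. The next lemma shows that sizes and independence can still be transferred together.

\begin{lem}\label{lem:transfer}
Let $M=(E,r)$ and $M'=(E',r')$ be matroids with $|E|=n$, $|E'|=n'$ and $d_k(M,M')\le\delta$. For every $\kappa\colon E\to[k]$, there is a map $\kappa'\colon E'\to[k]$ with the following properties.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item\label{it:size} For every $i\in[k]$, the size of $\kappa'^{-1}(i)$ differs from $n_i=|\kappa^{-1}(i)|\,n'/n$ by less than $1$. In particular, $\kappa'$ takes only values that $\kappa$ takes.
\item\label{it:indep} If $S\subseteq[k]$ and $\kappa^{-1}(S)$ is independent in $M$, then $\kappa'^{-1}(S)$ can be made independent in $M'$ by deleting at most $(k+1)\delta n'+2k$ elements.
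\end{enumerate}
\end{lem}
\begin{proof}
Choose $\kappa''\colon E'\to[k]$ whose quotient is within $\delta$ of the quotient given by $\kappa$. For each $i$ such that $\kappa^{-1}(i)$ is independent, let $A_i$ be a maximal independent subset of $\kappa''^{-1}(i)$. Then $||A_i|-n_i|\le\delta n'$. Delete at most $\delta n'+1$ elements from $A_i$ to make its size at most $\lfloor n_i\rfloor$, and give the color $i$ to the elements that are left. Since $\sum_in_i=n'$, the uncolored elements of $E'$ can be colored so that each class $i$ has size $\lfloor n_i\rfloor$ or $\lceil n_i\rceil$. This defines $\kappa'$ and proves~\ref{it:size}.

Let $\kappa^{-1}(S)$ be independent, and put $n_S=\sum_{i\in S}n_i$. The union of the original sets $A_i$ for $i\in S$ spans $\kappa''^{-1}(S)$, so its rank is at least $n_S-\delta n'$. Hence $r'(\kappa'^{-1}(S))\ge n_S-\delta n'-k(\delta n'+1)$, while $|\kappa'^{-1}(S)|\le n_S+k$. This proves~\ref{it:indep}.
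\end{proof}

\section{Partition functions and a game with shared noise}\label{sec:game}

In this section, $f$ is an $L$-Lipschitz setfunction on a set $E$ of size $n$, and $m\ge2$ is fixed. In Section~\ref{sec:arbitrary}, we define a game for each coloring of $E$, and show that for supermodular $f$ its optimum is essentially at least $\log Z_f$. In Section~\ref{sec:random}, we prove the reverse inequality for a random coloring with a bounded number of colors.

\subsection{Arbitrary colorings}\label{sec:arbitrary}

Let $c\colon E\to[N]$ be a coloring with classes $E_1,\dots,E_N$, some of which may be empty. We use the notation $E_{<j}$, $E_{\le j}$ and so on for unions of classes. Let $\omega\in[m]^N$ be uniformly random. A \emph{strategy} assigns a set $X(\omega)\subseteq E$ to each $\omega$ in such a way that the event $e\in X(\omega)$ depends only on $\omega_1,\dots,\omega_{c(e)}$. It is \emph{monotone} if the indicator of this event is a nonincreasing function of $\omega_{c(e)}$ for every $e$. The \emph{payoff} of the strategy is
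\[
\E\Big[f(X)+\sum_{e\in X}g(\omega_{c(e)})\Big],
\]
and $\opt_f(c)$ denotes the largest payoff of a strategy.

For $0\le j\le N$ and $S\subseteq E_{\le j}$, let
\[
V_j(S)=\log\sum_{Y\subseteq E_{>j}}e^{f(S\cup Y)}.
\]
Each $V_j$ is $L$-Lipschitz, $V_0(\emptyset)=\log Z_f$, and $V_N=f$. Given $j\ge1$ and $S\subseteq E_{<j}$, consider the function $W(T)=V_j(S\cup T)$ on the subsets of $E_j$. Let $T^*$ be a random subset of $E_j$ with probabilities proportional to $e^{W}$, and put
\[
p_e=\P(e\in T^*),\qquad\Gamma_j(S)=\E W(T^*)-\widehat W(p).
\]
The \emph{marginal strategy} starts from $S_0=\emptyset$ and sets $S_j=S_{j-1}\cup\{e\in E_j\mid\omega_j\le mp_e\}$, where $p$ is computed for $S=S_{j-1}$. Its output is $S_N$, and it is monotone. Note that $p_e$ is the conditional probability of $e\in X$ given $X\cap E_{<j}=S$, when $X$ has probabilities proportional to $e^f$. Hence $S_j$ depends only on $E_1,\dots,E_j$ and $\omega_1,\dots,\omega_j$.

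\begin{lem}\label{lem:marginal}
Let $\delta_m=H(1/m)+L/m$. The payoff of the marginal strategy is at least
\[
\log Z_f-\delta_mn-\sum_{j=1}^N\E\,\Gamma_j(S_{j-1}).
\]
If $f$ is supermodular, then $\opt_f(c)\ge\log Z_f-\delta_mn$ for every coloring $c$.
\end{lem}
\begin{proof}
Fix $j$ and $S$, and let $p'_e=\lfloor mp_e\rfloor/m$. By the equality case of~\eqref{eq:gibbs} and the subadditivity of entropy,
\[
V_{j-1}(S)=H(T^*)+\E W(T^*)\le\sum_{e\in E_j}H(p'_e)+\widehat W(p')+\delta_m|E_j|+\Gamma_j(S).
\]
The set $T=\{e\in E_j\mid\omega_j\le mp'_e\}$ satisfies $\E W(T)=\widehat W(p')$, and $\E[g(\omega_j)|T|]=\sum_eH(p'_e)$ by~\eqref{eq:gH}. Thus
\[
\E V_{j-1}(S_{j-1})\le\E V_j(S_j)+\E\big[g(\omega_j)|S_j\cap E_j|\big]+\delta_m|E_j|+\E\,\Gamma_j(S_{j-1}).
\]
Summing over $j$ gives the first statement. If $f$ is supermodular, then so is $W$ by~\ref{it:ad}, and $\Gamma_j\le0$ by~\ref{it:lovasz}.
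\end{proof}

\subsection{Random colorings}\label{sec:random}

When every element has its own noise, the reward is paid for by entropy, and the payoff cannot be much larger than $\log Z_f$.

\begin{lem}\label{lem:independent}
Let $E$ be partitioned into linearly ordered groups. Let $(U_e)_{e\in E}$ be independent random elements of $[m]$, each within total variation distance $\tau\le1/2$ of the uniform distribution. Let $Y\subseteq E$ be a random set such that the event $e\in Y$ is determined by $U_e$ and the variables of strictly earlier groups. Then
\[
\E\Big[f(Y)+\sum_{e\in Y}g(U_e)\Big]\le\log Z_f+\big(2\gamma\tau+H(\tau)\big)n.
\]
\end{lem}
\begin{proof}
Given the variables of the groups before that of $e$, the event $e\in Y$ has the form $U_e\in A_e$. Let $p_e$ be its conditional probability. By~\eqref{eq:gH}, the conditional expectation of the reward of $e$ is at most $H(|A_e|/m)+2\gamma\tau\le H(p_e)+H(\tau)+2\gamma\tau$. Under the same conditioning, the events $e\in Y$ within one group are independent, and the part of $Y$ in the earlier groups is determined. The chain rule therefore gives $H(Y)\ge\sum_e\E H(p_e)$, and the lemma follows from~\eqref{eq:gibbs}.
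\end{proof}

The next theorem is the main technical result of the paper. A strategy knows the entire coloring in advance, so it may try to exploit the fact that many elements will later receive equal rewards. We remove this knowledge by averaging over the coloring, keeping only coarse information about the order of the elements. Supermodularity guarantees that averaging does not decrease the payoff.

\begin{thm}\label{thm:random}
For all $L$, $m$ and $\eps>0$, there is an integer $N$ with the following property. If $f$ is an $L$-Lipschitz supermodular function on an $n$-element set $E$, and $c\colon E\to[N]$ is uniformly random, then
\[
\E\opt_f(c)\le\log Z_f+\eps n.
\]
\end{thm}
\begin{proof}
Let $N=2^JR$, where $J$ and $R$ will be chosen at the end. For $0\le i\le J$, cut $[N]$ into $2^i$ intervals of equal length, called the \emph{slots of level $i$}. Let $s^i_e$ be the slot of level $i$ that contains $c(e)$, and write $s^i=(s^i_e)_{e\in E}$. Slots of the same level are ordered from left to right.

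Fix an optimal strategy for each coloring. With $c$ and $\omega$ independent and uniform, let $X$ be the resulting random set, let $X_e$ be the indicator of $e\in X$, and put $U_e=\omega_{c(e)}$. Conditionally on $\omega$, the pairs $(c(e),U_e)$ for $e\in E$ are independent. Define
\[
\cG_i=\sigma(\omega,U,s^i),\qquad z^i_e=\E[X_e\mid\cG_i].
\]
For each $e$, the sequence $z^0_e,\dots,z^J_e$ is a martingale with values in $[0,1]$, so the expected squares of its increments sum to at most $1/4$. We can thus fix $i<J$ such that
\begin{equation}\label{eq:pigeon}
\sum_{e\in E}\E(z^{i+1}_e-z^i_e)^2\le\frac{n}{4J}.
\end{equation}
Our aim is to show that $z^i_e$ is close to a function of $\omega$, $s^i$, $U_e$ and the variables $U_a$ in earlier slots of level $i$. We first deal with later slots, and then with the slot of $e$ itself.

Let $\omega'$ be an independent copy of $\omega$. For a slot $I$, let $\varrho_I$ be the maximal correlation of $\omega_j$ and $\omega'_j$, where $\omega,\omega'$ are fixed and $j\in I$ is uniform. Put $\eta=(\E\max_I\varrho_I)^{1/2}$, the maximum being over the slots of all levels. By the law of large numbers and the continuity of maximal correlation, $\eta\to0$ as $R\to\infty$ with $J$ and $m$ fixed.

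For $e\in E$, let $D_e$ be the set of elements $a$ such that $s^{i+1}_a$ is strictly later than $s^{i+1}_e$.

\begin{cl}\label{cl:future}
For every $e$, there is a function $w_e$ of $\omega$, $s^{i+1}$ and $(U_a)_{a\notin D_e}$ such that $\E(z^{i+1}_e-w_e)^2\le\eta$.
\end{cl}
\begin{claimproof}
Let $\cA$ be generated by $s^{i+1}$, the colors of the elements outside $D_e$, and the coordinates of $\omega$ up to the end of the slot $s^{i+1}_e$. Condition on $\cA$. The colors of the elements of $D_e$ are independent and uniform on their slots. The remaining coordinates of $\omega$ are uniform and independent of these colors. By the definition of a strategy, $X_e$ is a function of these colors alone. Let $\phi$ be this function minus its mean, so $\|\phi\|_2\le1$.

For a fixed $\omega$, let $P_\omega$ be the orthogonal projection onto those functions of the colors that depend only on $(\omega_{c(a)})_{a\in D_e}$. Then
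\[
\E[X_e\mid\cA,\omega,U]-\E[X_e\mid\cA]=P_\omega\phi.
\]
For fixed $\omega$ and $\omega'$, the pairs $(\omega_{c(a)},\omega'_{c(a)})$ for $a\in D_e$ are independent, and the functions $P_\omega\phi$ and $P_{\omega'}\phi$ have mean zero. By Theorem~\ref{thm:wits}, their inner product is at most the largest $\varrho_I$ over the slots $I$ of level $i+1$ after $s^{i+1}_e$. Averaging over the remaining coordinates of $\omega$ and $\omega'$, we get
\[
\E_\omega\|P_\omega\phi\|_2^2=\langle\phi,\E_\omega P_\omega\phi\rangle\le\|\E_\omega P_\omega\phi\|_2=\big(\E_{\omega,\omega'}\langle P_\omega\phi,P_{\omega'}\phi\rangle\big)^{1/2}\le\eta.
\]
Put $w_e=\E\big[\E[X_e\mid\cA]\ \big|\ \cG_{i+1}\big]$. Since $\cG_{i+1}\subseteq\sigma(\cA,\omega,U)$, Jensen's inequality gives $\E(z^{i+1}_e-w_e)^2\le\eta$. Given $\omega$ and $s^{i+1}$, the colors outside $D_e$ are independent of $(U_a)_{a\in D_e}$, so $w_e$ does not depend on the latter variables.
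\end{claimproof}

Let $\tau>0$ be a small number. We call $\omega$ \emph{good} if its empirical distribution on every slot is within total variation distance $\tau$ of the uniform distribution on $[m]$. Let $\cH_e$ be generated by $\omega$, $s^i$, $U_e$ and those $U_a$ for which $s^i_a$ is strictly earlier than $s^i_e$. Put $y_e=\E[z^i_e\mid\cH_e]$.

\begin{cl}\label{cl:present}
If $\tau$ is small enough in terms of $m$, then $\E\big[(z^i_e-y_e)^2\,;\,\omega\text{ is good}\big]\le16\,\E(z^i_e-w_e)^2$ for every $e$.
\end{cl}
\begin{claimproof}
Condition on $\cH_e$, with $\omega$ good. Let $B$ be the event that $c(e)$ lies in the first half of $s^i_e$. If $\tau\le1/(2m)$, then each value of $[m]$ has frequency between $1/(2m)$ and $3/(2m)$ in both halves, so $\P(B\mid\cH_e)\ge1/4$.

Condition further on $B$. This does not change the joint distribution of the colors of the other elements. For $a\ne e$, let $W_a=(s^{i+1}_a,U_a)$ if $a\notin D_e$, and let $W_a=s^{i+1}_a$ if $a\in D_e$. The pairs $(U_a,W_a)$ are independent. Moreover, $z^i_e$ is a function of $(U_a)_{a\ne e}$, and $w_e$ is a function of $W=(W_a)_{a\ne e}$.

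We bound $\varrho(U_a,W_a)$. If $s^i_a$ is earlier than $s^i_e$, then $U_a$ is constant and $\varrho(U_a,W_a)=0$. For the other elements, consider first the case $\tau=0$, when $U_a$ is uniform and independent of $s^{i+1}_a$. If $s^i_a$ is later than $s^i_e$, then $\varrho(U_a,W_a)=0$. If $s^i_a=s^i_e$, then $W_a$ reveals $U_a$ with probability $1/2$ and nothing about it otherwise, so $\varrho(U_a,W_a)^2=1/2$. By continuity, $\varrho(U_a,W_a)^2\le3/4$ in all cases when $\tau$ is small enough in terms of $m$.

By Theorem~\ref{thm:wits}, the conditional expectation of $z^i_e$ given $W$ carries at most $3/4$ of the variance of $z^i_e$. As $w_e$ is a function of $W$,
\[
\E\big[(z^i_e-w_e)^2\mid\cH_e,B\big]\ge\tfrac14\Var(z^i_e\mid\cH_e).
\]
Multiplying by $\P(B\mid\cH_e)$ and integrating over the event that $\omega$ is good proves the claim.
\end{claimproof}

The two claims and~\eqref{eq:pigeon}, together with the Cauchy--Schwarz inequality, give
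\begin{equation}\label{eq:close}
\E\big[\|z^i-y\|_1\,;\,\omega\text{ is good}\big]\le n\sqrt{8/J+32\eta}.
\end{equation}
Since $U$ is $\cG_i$-measurable, \ref{it:lovasz} implies
\[
\E\Big[f(X)+\sum_eg(U_e)X_e\ \Big|\ \cG_i\Big]\le\widehat f(z^i)+\sum_eg(U_e)z^i_e\le\widehat f(y)+\sum_eg(U_e)y_e+(L+\gamma)\|z^i-y\|_1.
\]
Now condition on $s^i$ and on a good $\omega$. The variables $U_e$ are independent and within distance $\tau$ of uniform. For every $t\in(0,1]$, the set $\{e\mid y_e\ge t\}$ satisfies the assumptions of Lemma~\ref{lem:independent}, with the groups given by the slots of level $i$. Integrating over $t$, the conditional expectation of $\widehat f(y)+\sum_eg(U_e)y_e$ is at most $\log Z_f+(2\gamma\tau+H(\tau))n$. If $\omega$ is not good, we use the trivial bound $f(X)+\sum_eg(U_e)X_e\le\log Z_f+\gamma n$. With~\eqref{eq:close}, this yields
\[
\frac{\E\opt_f(c)-\log Z_f}{n}\le2\gamma\tau+H(\tau)+(L+\gamma)\sqrt{8/J+32\eta}+\gamma\,\P(\omega\text{ is not good}).
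\]
Choose $\tau$ small, then $J$ large, and then $R$ large. The right-hand side becomes at most $\eps$, and none of the choices depends on $f$ or $n$.
\end{proof}

\section{Connection to quotient-convergence}\label{sec:limits}

We now specialize to matroids. In Section~\ref{sec:cert}, we dualize the game and obtain Theorem~\ref{thm:certificate}. Theorem~\ref{thm:main} and Corollary~\ref{cor:codes} are derived in Section~\ref{sec:cont}. Section~\ref{sec:noncont} contains the counterexample for submodular setfunctions.

\subsection{Certificates from independent sets}\label{sec:cert}

Let $M=(E,r)$ be a matroid, $q\ge1$ and $v>0$, and let $f$ be given by~\eqref{eq:f}. For a coloring $c\colon E\to[N]$ and a map $\alpha\colon[m]^N\to P(M)$, put
\[
D(c,\alpha)=\sum_{e\in E}\E\Big(\log v+g(\omega_{c(e)})-\log q\cdot\E\big[\alpha_e(\omega)\mid\omega_1,\dots,\omega_{c(e)}\big]\Big)^+.
\]

\begin{lem}\label{lem:dual}
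For every coloring $c$, we have $\opt_f(c)=\min_\alpha D(c,\alpha)$.
\end{lem}
\begin{proof}
Consider the maps $z\colon[m]^N\to[0,1]^E$ such that $z_e$ depends only on $\omega_1,\dots,\omega_{c(e)}$. These include the strategies, and each level set $\{e\mid z_e\ge t\}$ of such a map is a strategy. Using~\ref{it:edmonds} and $\log q\ge0$, we get
\[
\opt_f(c)=\max_z\E\Big[\widehat f(z)+\sum_eg(\omega_{c(e)})z_e\Big]=\max_z\min_\alpha\E\sum_ez_e\big(\log v+g(\omega_{c(e)})-\alpha_e\log q\big).
\]
The last expression is affine in each of $z$ and $\alpha$, and both range over polytopes. By the minimax theorem, the maximum and the minimum can be interchanged. For fixed $\alpha$, we may replace $\alpha_e$ by its conditional expectation given $\omega_1,\dots,\omega_{c(e)}$, and then the maximum over $z$ is $D(c,\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certificate}]
Let $n=|E|$ and $L=|\log v|+\log q$. Choose $m$ with $\delta_m\le\eps$, choose $N$ by Theorem~\ref{thm:random} with $\eps/2$ in place of $\eps$, and choose $\ell$ with $\log q\le\eps\sqrt\ell$.

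The value of a certificate equals $D(c,\alpha)$, where $\alpha(\omega)$ is the average of the indicator vectors of $I_1(\omega),\dots,I_\ell(\omega)$. By Lemmas~\ref{lem:dual} and~\ref{lem:marginal}, it is at least $\log Z_M(q,v)-\eps n$.

Conversely, Theorem~\ref{thm:random} and Lemma~\ref{lem:dual} provide $c$ and $\alpha$ with $D(c,\alpha)\le\log Z_M(q,v)+\eps n/2$. For each $\omega$, the vector $\alpha(\omega)$ is the mean of a random independent set. Take $\ell$ independent samples of this set, and let $\widetilde\alpha(\omega)$ be the average of their indicator vectors. The expectation of $|\widetilde\alpha_e(\omega)-\alpha_e(\omega)|$ is at most $1/(2\sqrt\ell)$. Hence for some choice of the samples, $D(c,\widetilde\alpha)\le D(c,\alpha)+n\log q/(2\sqrt\ell)\le\log Z_M(q,v)+\eps n$.
\end{proof}

\subsection{Continuity for matroids}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
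Let $q=(x-1)(y-1)$ and $v=y-1$. Fix $\eps>0$, take $N,m,\ell$ from Theorem~\ref{thm:certificate}, and put $k=N\cdot2^{\ell m^N}$. Let $M$ and $M'$ be matroids on $n$ and $n'$ elements with $d_k(M,M')\le\delta$.

Take a certificate $\mathcal C$ of $M$ of minimum value. Let $\kappa(e)$ record the color $c(e)$ and the list of the sets $I_t(\omega)$ that contain $e$. This is a map with at most $k$ values. Apply Lemma~\ref{lem:transfer}, and read off from $\kappa'$ a coloring $c'$ of $E'$ and sets $I'_t(\omega)\subseteq E'$.

The term of an element $e$ in~\eqref{eq:val} depends only on $\kappa(e)$, and it lies between $0$ and $C=|\log v|+\gamma$. By Lemma~\ref{lem:transfer}\ref{it:size}, the expression~\eqref{eq:val} evaluated for $c'$ and the sets $I'_t(\omega)$ is at most $\val(\mathcal C)\,n'/n+Ck$. By Lemma~\ref{lem:transfer}\ref{it:indep}, each $I'_t(\omega)$ becomes independent after deleting at most $\Delta=(k+1)\delta n'+2k$ elements. These deletions produce a certificate of $M'$, and they increase~\eqref{eq:val} by at most $\Delta\log q$. Applying Theorem~\ref{thm:certificate} to both matroids, we obtain
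\[
\frac{\log Z_{M'}(q,v)}{n'}\le\frac{\log Z_M(q,v)}{n}+2\eps+(k+1)\delta\log q+\frac{k(C+2\log q)}{n'}.
\]
The roles of $M$ and $M'$ are symmetric, and $k$ and $C$ depend only on $q$, $v$ and $\eps$. It follows that $|E_n|^{-1}\log Z_{M_n}(q,v)$ is a Cauchy sequence. The ratio $r_n(E_n)/|E_n|$ converges as well, since it is determined by $Q_1(\rho_{M_n})$. By~\eqref{eq:tutte}, the limit in the theorem exists. If two sequences have the same limiting quotient sets, then interlacing them shows that the two limits agree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:codes}]
We use Greene's identity~\cite{greene}. Let $M=(E,r)$ be the matroid of a code $C$, and let $F$ contain each element of $E$ independently with probability $1-z$. Exactly $q^{r(E)-r(F)}$ codewords vanish on $F$. Taking expectations gives
\[
\sum_{w\in C}z^{\mathrm{wt}(w)}=q^{r(E)}z^{|E|}Z_M\big(q,(1-z)/z\big).
\]
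The statement follows from Theorem~\ref{thm:main} and~\eqref{eq:tutte}.
\end{proof}

\subsection{Non-continuity for submodular setfunctions}\label{sec:noncont}

Section~\ref{sec:game} uses only supermodularity, and Lemma~\ref{lem:dual} has an analogue for every increasing submodular function, with modular minorants in place of the points of $P(M)$. In general, however, a quotient cannot certify that a modular function is a minorant. For matroids it can, because $r(I)=|I|$ already implies $r(X)\ge|X\cap I|$ for all $X$. The next example shows that this difference is essential.

\begin{ex}\label{ex:poly}
Let $E$ be the disjoint union of sets $A_1,B_1,\dots,A_t,B_t$ of size $t$ each, so $n=2t^2$. Match $A_j$ with $B_j$ for every $j$, and let $M_t=(E,r_t)$ be the direct sum of the resulting $t^2$ parallel pairs. Let $\varphi_t$ be the average of $r_t$ over all choices of the matchings, that is,
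\[
\varphi_t(F)=\sum_{j=1}^t\Big(|F\cap A_j|+|F\cap B_j|-\frac{|F\cap A_j|\,|F\cap B_j|}{t}\Big).
\]
This function is increasing and submodular, and its increments are at most $1$.

For $i,i'\in[k]$, consider the setfunction on $[k]$ that equals $1/2$ on the sets meeting $\{i,i'\}$ and $0$ on the others. Let $\Pi_k$ be the convex hull of these setfunctions. Every $k$-quotient of $r_t/n$ lies in $\Pi_k$, and by convexity so does every $k$-quotient of $\varphi_t/n$. The maps that are constant on each $A_j$ and each $B_j$ give the same quotients for the two functions, and these quotients become dense in $\Pi_k$ as $t\to\infty$. Hence the sequence obtained by interlacing the functions $r_t/n$ and $\varphi_t/n$ is quotient-convergent.

On the other hand, $t^{-2}\log Z_{M_t}(q,v)=\log(1+2v/q+v^2/q)$, whereas Stirling's formula gives
\[
\frac1{t^2}\log\sum_{F\subseteq E}q^{-\varphi_t(F)}v^{|F|}\ \longrightarrow\ \max_{a,b\in[0,1]}\Big(H(a)+H(b)+(a+b)\log v-(a+b-ab)\log q\Big).
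\]
The right-hand side is the maximum of the left-hand side of~\eqref{eq:gibbs} for a single parallel pair, restricted to product measures. The unrestricted maximum is attained only by the measure with weights $1,v/q,v/q,v^2/q$, which is not a product measure unless $q=1$. So the two limits differ for every $q\ne1$.
\end{ex}

\section{Bases of Rayleigh matroids}\label{sec:bases}

For Rayleigh matroids, the inequalities of Section~\ref{sec:game} are reversed: sharing the noise can only hurt a monotone strategy, and it hardly hurts if the coloring is random. We prove this in Section~\ref{sec:reverse} and deduce Theorem~\ref{thm:bases} in Section~\ref{sec:count}.

\subsection{Monotone strategies}\label{sec:reverse}

Let $M=(E,r)$ be a Rayleigh matroid with $|E|=n$. For $0<\theta<1$, define
\[
f_\theta(X)=\log\sum_{B}\theta^{|X\triangle B|},
\]
where $B$ runs over the bases. This function is $\log(1/\theta)$-Lipschitz, and its partition function is $b(M)(1+\theta)^n$. Given a coloring, the functions $V_j$ of Section~\ref{sec:arbitrary} take the form
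\begin{equation}\label{eq:Vray}
V_j(S)=|E_{>j}|\log(1+\theta)+|S|\log\theta+\log\sum_B\prod_{e\in B}\lambda_e,
\end{equation}
where $\lambda_e=1/\theta$ on $S$, $\lambda_e=\theta$ on $E_{\le j}\setminus S$, and $\lambda_e=1$ on $E_{>j}$. The mixed second derivatives of the last term with respect to the variables $\log\lambda_e$ are covariances, which are nonpositive by the Rayleigh property. Hence every $V_j$ is submodular.

\begin{lem}\label{lem:monotone}
For every coloring, the payoff of every monotone strategy for $f_\theta$ is at most $\log b(M)+\theta n$.
\end{lem}
\begin{proof}
Fix $j$ and $\omega_1,\dots,\omega_{j-1}$. Let $S$ be the set chosen from $E_{<j}$, and let $W(T)=V_j(S\cup T)$. By monotonicity, the set chosen from $E_j$ is $T=\{e\mid\omega_j\le mp_e\}$ for some multiples $p_e$ of $1/m$. Let $T'$ contain each $e\in E_j$ independently with probability $p_e$. By~\eqref{eq:gH}, \ref{it:lovasz} and~\eqref{eq:gibbs},
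\[
\E\big[W(T)+g(\omega_j)|T|\big]=\widehat W(p)+\sum_{e\in E_j}H(p_e)\le\E W(T')+H(T')\le V_{j-1}(S).
\]
Summing over $j$ shows that the payoff is at most $V_0(\emptyset)=\log b(M)+n\log(1+\theta)$.
\end{proof}

\begin{lem}\label{lem:rayrandom}
For all $\theta\in(0,1)$ and $\eps>0$, there are integers $m$ and $N$ such that every Rayleigh matroid $M$ on $n$ elements has a coloring with $N$ colors and a monotone strategy for $f_\theta$ with payoff at least $\log b(M)-\eps n$.
\end{lem}
\begin{proof}
We use a uniformly random coloring and the marginal strategy. By Lemma~\ref{lem:marginal}, it is enough to bound the terms $\Gamma_j(S_{j-1})$.

Fix $j$ and $S\subseteq E_{<j}$, and let $W(T)=V_j(S\cup T)$. As $W$ is submodular, $W(T)-W(\emptyset)$ lies between $\sum_{e\in T}\partial_eW(E_j)$ and $\sum_{e\in T}\partial_eW(\emptyset)$. Both $\E W(T^*)$ and $\widehat W(p)$ are expectations of $W$ under distributions with marginals $p$. Therefore
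\[
\Gamma_j(S)\le\sum_{e\in E_j}\big(\partial_eW(\emptyset)-\partial_eW(E_j)\big).
\]
For $A\subseteq E_{\ge j}$, consider the weights that equal $1/\theta$ on $S$, $\theta$ on $E_{<j}\setminus S$, $\theta$ on $A$, and $1$ elsewhere. Let $\pi^-_e(A)$ be the probability that $e$ lies in the random basis with these weights. Define $\pi^+_e(A)$ in the same way with weight $1/\theta$ on $A$, and put $d_e(A)=\pi^-_e(A)-\pi^+_e(A)$. By~\eqref{eq:Vray}, for $e\in E_j$ we have $\partial_eW(\emptyset)=\psi(\pi^-_e(E_j-e))$ and $\partial_eW(E_j)=\psi(\pi^+_e(E_j-e))$, where
\[
\psi(\pi)=\log\frac{\pi+\theta(1-\pi)}{\theta\pi+1-\pi}.
\]
The Rayleigh property gives $d_e(A)\ge0$ for $e\notin A$, and $0\le\psi'\le2/\theta$ on $[0,1]$. Thus
\[
\Gamma_j(S)\le\frac2\theta\sum_{e\in E_j}d_e(E_j-e).
\]
All bases have the same size, so $\sum_{e\in E}d_e(A)=0$. It follows that $\sum_{e\in E_{\ge j}\setminus A}d_e(A)\le|A|$.

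Let $j<N$, and condition on $E_1,\dots,E_{j-1}$ and $\omega_1,\dots,\omega_{j-1}$. These determine $S_{j-1}$, and $E_j$ contains each element of $E_{\ge j}$ independently with probability $a=1/(N-j+1)$. Hence
\[
\E\sum_{e\in E_j}d_e(E_j-e)=\frac{a}{1-a}\,\E\sum_{e\in E_{\ge j}\setminus E_j}d_e(E_j)\le\frac{\E|E_j|}{N-j}.
\]
For $j=N$, we use $d_e\le1$. The unconditional expectation of $|E_j|$ is $n/N$, so
\[
\sum_{j=1}^N\E\,\Gamma_j(S_{j-1})\le\frac2\theta\cdot\frac{2+\log N}{N}\,n.
\]
Choosing $m$ and $N$ large in terms of $\theta$ and $\eps$ completes the proof.
\end{proof}

\subsection{Continuity of the number of bases}\label{sec:count}

Let $\dist(X)=\min_B|X\triangle B|$ be the distance from $X$ to the nearest basis. Bounding the sum in the definition of $f_\theta$ by its largest term from below, and using $\theta^{|X\triangle B|}\le\theta^{\dist(X)/2}\theta^{|X\triangle B|/2}$ from above, we get
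\begin{equation}\label{eq:dist}
-\dist(X)\log(1/\theta)\le f_\theta(X)\le n\sqrt\theta-\tfrac12\dist(X)\log(1/\theta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Fix $0<\eps<1/2$, and choose $\theta\le\eps^2$ so small that $4\log(1/\eps)\le\eps\log(1/\theta)$. Take $m$ and $N$ from Lemma~\ref{lem:rayrandom}. Let $M$ and $M'$ be two members of the sequence, on $n$ and $n'$ elements. Below, $o(1)$ denotes quantities that tend to $0$ as both indices tend to infinity with $\eps$ fixed.

Let $c$ and $X$ be the coloring and the strategy that Lemma~\ref{lem:rayrandom} gives for $M$, and put $G=\E\sum_{e\in X}g(\omega_{c(e)})$. By~\eqref{eq:gH}, we have $G\le n\log2$. The lower bound on the payoff and~\eqref{eq:dist} give $G-\frac12\log(1/\theta)\,\E\dist(X)\ge\log b(M)-2\eps n$. Since $b(M)\ge1$, this implies
\begin{equation}\label{eq:extract}
G\ge\log b(M)-2\eps n,\qquad\E\dist(X)\le\frac{4n}{\log(1/\theta)}.
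\end{equation}
For each $\omega$, let $B(\omega)$ be a basis nearest to $X(\omega)$. Let $\kappa(e)$ record $c(e)$ and the list of the sets $X(\omega)$ and $B(\omega)$ that contain $e$. The number of values of $\kappa$ is bounded in terms of $m$ and $N$. Apply Lemma~\ref{lem:transfer}, and read off a coloring $c'$ and sets $X'(\omega)$ and $B'(\omega)$ in $M'$.

As $\kappa'$ takes only values that $\kappa$ takes, $X'$ is a monotone strategy for $c'$. Its expected reward $G'$ satisfies $G'/n'=G/n+o(1)$. Each $B'(\omega)$ can be made independent by deleting $o(n')$ elements, and its size is $(r(E)/n+o(1))n'=r'(E')+o(n')$. So it is within distance $o(n')$ of a basis of $M'$. By Lemma~\ref{lem:transfer}\ref{it:size} and~\eqref{eq:extract},
\[
\frac{\E\dist(X')}{n'}\le\frac{4}{\log(1/\theta)}+o(1).
\]
Now apply Lemma~\ref{lem:monotone} to $M'$ with $\eps$ in place of $\theta$. Together with the lower bound in~\eqref{eq:dist}, it gives
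\[
\frac{\log b(M')}{n'}+\eps\ge\frac{G'}{n'}-\log(1/\eps)\,\frac{\E\dist(X')}{n'}\ge\frac{\log b(M)}{n}-3\eps-o(1).
\]
By symmetry, and since $\eps$ was arbitrary, $|E_n|^{-1}\log b(M_n)$ is a Cauchy sequence.
\end{proof}

\begin{rem}\label{rem:obstacle}
Two elements of a general matroid can be positively correlated in a uniformly random basis, as Seymour and Welsh~\cite{sw} observed. The functions $V_j$ are then not submodular, and the proof of Lemma~\ref{lem:monotone} breaks down for colorings that put such pairs in the same class. A random coloring rarely does this, but we have no such control over its image under Lemma~\ref{lem:transfer}. For $q\ge1$ the difficulty does not arise, because supermodularity is always inherited by the functions $V_j$.
\end{rem}

\end{document}
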